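\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\bh}{\bm h}
\newcommand{\be}{\bm e}
\newcommand{\bff}{\bm f}
\newcommand{\bW}{\bm W}
\newcommand{\bg}{\bm\gamma}
\newcommand{\cS}{\mathcal S}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Tight Bounds for Computing Pareto Optimal Beamformers in the $K$-User MISO Interference Channel with Successive Interference Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $K$-user multiple-input single-output interference channel with successive interference cancellation. Each transmitter has $n_T$ antennas and a transmit covariance of rank at most $d$. Lindblom, Karipidis, and Larsson computed the Pareto boundary efficiently for $K=2$ and $d=1$. They left general $K$ open, where there are at least $((K-1)!)^K$ decoding strategies. We determine the cost of the general problem for all $K$, $n_T$, and $d$, up to a constant factor in the exponent. Let $D=\min\{K,dn_T\}$. We prove that $K^{O(KD)}$ strategies always cover the rate region and that some channels require $K^{\Omega(KD)}$. We give a method that computes a Pareto-optimal point to any precision in time $K^{O(KD)}$, up to polynomial factors. For single-stream beamforming the solution is exact. Under the exponential time hypothesis, no method runs in time $K^{o(KD)}$.
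\end{abstract}

\section{Introduction}

We consider $K$ transmitter (TX)--receiver (RX) pairs, or links, that share a frequency band. The TXs have $n_T$ antennas and the RXs have one, which gives the multiple-input single-output (MISO) interference channel (IC). The RXs use successive interference cancellation (SIC): each may decode and subtract any number of interfering messages, one at a time, before it decodes its own. To operate on the Pareto boundary of the rate region, one must choose the beamformers and all decoding orders jointly. Our objective is to determine how much computation this takes.

The problem is well understood when interference is treated as noise. The Pareto-optimal (PO) beamformers were parameterized in \cite{JLD}, and single-stream beamforming was shown to be optimal in \cite{SCP}. For any $K$, a PO point can be found by a sequence of convex feasibility problems \cite{ZC,LDL}.

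With SIC, the two-user beamformers were parameterized in \cite{HGJM}. Lindblom, Karipidis, and Larsson \cite{LKL} then split the two-user region into four subregions, one per decoding strategy, and reduced each to a closed-form expression or a scalar search. They observed that their methods do not appear to extend to $K$ users, because the number of parameters grows and there are at least $((K-1)!)^K$ subregions. The number of decoding orders is also the obstacle identified in recent work on rate splitting \cite{BGMC}.

For many users, the available complexity results concern single-antenna TXs. Link activation with SIC is NP-hard \cite{YACKL}. The complexity of max-min power control with SIC was analyzed in \cite{KYHL}, where the problem was solved by mixed-integer linear programming. We know of no earlier lower bound stronger than NP-hardness. That leaves open whether the true cost is $2^{O(K)}$, $K^{\Theta(K^2)}$, or in between, and how it depends on $n_T$.

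\subsection{Contributions and Organization}

Sec.~\ref{sec:model} gives the system model. Sec.~\ref{sec:region} defines the region and states the main result, Theorem~\ref{thm:main}. The proof has three parts.

1) In Sec.~\ref{sec:method}, we extend the computation of \cite{LKL} to any number of users and any transmit rank. For single-stream beamforming with fixed $n_T$, the method visits $K^{O(K)}$ strategies instead of $K^{\Theta(K^2)}$. It combines a sorting rule, given in \cite[Th.~2]{YACKL} for equal targets, with standard tools of real algebraic geometry \cite{BPR,GP}.

2) In Sec.~\ref{sec:network}, we construct a network whose decoding orders must solve a prescribed linear equation in permutations. This shows, with no complexity assumption, that the number of strategies in 1) has the right order.

3) In Secs.~\ref{sec:sat} and~\ref{sec:complexity}, we encode satisfiability in that equation and obtain a matching bound on the running time. The difficulty is that, for $n_T\ge K$, a constant fraction of the $K^2$ received powers must each carry $\Omega(\log K)$ bits of a satisfying assignment. Grouping variables into blocks of logarithmic size and guessing multiplicities are ideas from tight bounds for graph embedding \cite{CFG}; a related bound for channel assignment is in \cite{Soc}. We keep the bits of a block separate by Chinese remaindering, a device familiar from homomorphic encryption \cite{SV}.

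Sec.~\ref{sec:conclusion} concludes.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. The vectors $\be_1,\be_2,\dots$ form the standard basis, $\bm 1$ is the all-ones vector, and $\norm{\cdot}$ is the Euclidean or Frobenius norm. Constants in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ are absolute unless they are the degree of a polynomial running time.

\section{System Model}\label{sec:model}

Let $K\ge2$ and $1\le d\le n_T$. TX$_k$ sends one message, using a Gaussian code with covariance $\bW_k\bW_k^H$. The beamformer $\bW_k\in\mathbb C^{n_T\times d}$ is \emph{feasible} if $\norm{\bW_k}\le1$. Single-stream beamforming, as in \cite{LKL}, is the case $d=1$, and $d=n_T$ allows every covariance. The channel from TX$_k$ to RX$_i$ is $\bh_{ki}\in\mathbb C^{n_T}$, so RX$_i$ receives message $k$ with power
\[
p_{ki}=\norm{\bh_{ki}^H\bW_k}^2 .
\]
The noise variance is $\sigma_i^2>0$. We make no genericity assumption on the channels.

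Link $k$ has rate $\log_2(1+\gamma_k)$, where $\gamma_k$ is its signal-to-interference-plus-noise ratio (SINR) target. Links of rate zero can be removed, so we take $\gamma_k>0$. As in \cite{LKL}, there is no rate splitting or time sharing.

\section{Achievable Region and Main Result}\label{sec:region}

A \emph{decoding strategy} $o$ assigns to each RX$_i$ a sequence of distinct messages that ends with $i$. Let $\cS\ni k$ be the set of messages not yet cancelled when RX$_i$ reaches $k$. This step succeeds if
\begin{equation}\label{eq:dec}
p_{ki}\ge\gamma_k\Big(\sigma_i^2+\sum_{l\in\cS\setminus\{k\}}p_{li}\Big).
\end{equation}
Let $\Gamma^o$ be the set of vectors $\bg\in(0,\infty)^K$ for which some feasible beamformers make all steps of $o$ succeed. The achievable region is $\Gamma=\bigcup_o\Gamma^o$. For $K=2$ and $d=1$, the sets $\Gamma^o$ are the four subregions of \cite{LKL}, expressed in SINRs. Lowering a target preserves \eqref{eq:dec}.

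\begin{definition}
A point of $\Gamma$ is (weakly) PO if no point of $\Gamma$ is larger in every coordinate. The PO points form the Pareto boundary.
\end{definition}

Following \cite{LKL}, we find a PO point by fixing all targets but one:
\begin{equation}\label{eq:opt}
\text{maximize }\gamma_K\ \text{ subject to }\ (\gamma_1^\star,\dots,\gamma_{K-1}^\star,\gamma_K)\in\Gamma .
\end{equation}
The value is defined as zero if no $\gamma_K>0$ is feasible. Otherwise, the maximum is attained by compactness.

In statements about running time, the data have rational real and imaginary parts and total bit length $\Lambda$. We use the exponential time hypothesis (ETH) in the following form, which is equivalent to the usual one by the sparsification lemma \cite{IPZ}. There is $c_0>0$ such that satisfiability of 3-CNF formulas with at most $N$ variables and $N$ clauses cannot be decided in time $O(2^{c_0N})$.

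\begin{theorem}\label{thm:main}
Let $D=\min\{K,dn_T\}$.
\begin{enumerate}
\item[a)] For every channel, $\Gamma$ is a union of $K^{O(KD)}$ sets $\Gamma^o$. For all large $K$ and all $n_T,d$, some channel requires $K^{\Omega(KD)}$ of these sets to cover its Pareto boundary.
\item[b)] One can decide whether $\bg\in\Gamma$, and if so find a strategy and beamformers, in time $K^{O(KD)}\Lambda^{O(1)}$. Problem \eqref{eq:opt} can be solved to accuracy $2^{-P}$ in time $K^{O(KD)}(\Lambda+P)^{O(1)}$. For $d=1$, it can be solved exactly, in algebraic numbers, in time $K^{O(KD)}\Lambda^{O(1)}$.
\item[c)] Under ETH, there is a constant $c>0$ with the following property. Let $n_T(K)$ and $d(K)$ be polynomially bounded and computable in time polynomial in $K$, with $D(K+1)\le4D(K)$. For networks with these parameters, no algorithm decides whether $\bg\in\Gamma$ in time $K^{cKD}\Lambda^{O(1)}$, and none solves \eqref{eq:opt} to accuracy $2^{-P}$ in time $K^{cKD}(\Lambda+P)^{O(1)}$. This holds even for real channels and equal input targets.
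\end{enumerate}
\end{theorem}

The conditions in c) only exclude irregular parameter sequences. They allow, for example, constant $n_T$, $n_T=\lceil\sqrt K\rceil$, and $n_T=K$, with $d=1$ or $d=n_T$.

\section{Computing a Pareto-Optimal Point}\label{sec:method}

In this section, we prove the upper bounds. We use two published results, in which $\tau$ bounds the bit length of the coefficients.

\textbf{Fact 1} \cite[Th.~13.22 and Sec.~14.2]{BPR}: A family of $s$ real polynomials of degree at most three in $V$ variables takes at most $(s+1)^{O(V)}$ sign vectors. For integer coefficients, these vectors and an algebraic point realizing each can be listed in time $(s+1)^{O(V)}\tau^{O(1)}$. Within the same bound, one can maximize a variable exactly over a compact set defined by weak inequalities on the polynomials, and find a maximizer.

\textbf{Fact 2} \cite[Th.~1.2]{GP}: Given $s$ integer polynomials of degree at most two in $V$ variables, one can find a common real zero, or decide that there is none, in time $(V+1)^{O(s)}\tau^{O(1)}$.

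\subsection{A Sufficient List of Strategies}

First we reduce the dimension. Let the columns of $\bm H_k$ be a maximal linearly independent subset of $\bh_{k1},\dots,\bh_{kK}$, and let $n_k\le\min\{n_T,K\}$ be their number. Projecting $\bW_k$ onto their span preserves every $p_{ki}$ and does not increase the power. The resulting covariance has rank at most $d_k=\min\{d,n_k\}$. Hence we may take $\bW_k=\bm H_k\bm Z_k$ with $\bm Z_k\in\mathbb C^{n_k\times d_k}$. The total number $V$ of real variables falls in one of two cases.
\begin{itemize}
\item Case I: $d=1$ or $dn_T\le K$. Then $V\le2KD$.
\item Case II: otherwise. Then $D=K$ and $V\le2K^3$.
\end{itemize}

\begin{lemma}\label{lem:sort}
Fix the beamformers and targets. If some sequence succeeds at RX$_i$, then so does any sequence that follows non-increasing $\theta_k=(1+1/\gamma_k)p_{ki}$ and stops at $i$.
\end{lemma}
\begin{IEEEproof}
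Condition \eqref{eq:dec} is equivalent to $\theta_k\ge\sigma_i^2+\sum_{l\in\cS}p_{li}$. Consider a step of the sorted sequence, with remaining set $\cS\ni i$. It decodes a message $k$ that maximizes $\theta_k$ over $\cS$. Let $k'$ be the first element of the successful sequence that lies in $\cS$. That sequence decodes $k'$ while all of $\cS$ is still present. Hence $\theta_k\ge\theta_{k'}\ge\sigma_i^2+\sum_{l\in\cS}p_{li}$.
\end{IEEEproof}

\begin{proposition}\label{prop:list}
For every channel, there is a list of $K^{O(KD)}$ strategies whose regions cover $\Gamma$. For rational data, it can be computed in time $K^{O(KD)}\Lambda^{O(1)}$.
\end{proposition}
\begin{IEEEproof}
In Case II, we list all strategies. There are at most $(K!)^K\le K^{KD}$ of them.

In Case I, introduce variables $u_1,\dots,u_K$ that stand for $1+1/\gamma_k$. Consider the polynomials
\begin{equation}\label{eq:signs}
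u_kp_{ki}-u_lp_{li},\qquad i,k,l\in[K].
\end{equation}
These are $K^3$ polynomials of degree at most three in $V+K\le3KD$ variables. By Fact 1, they take $K^{O(KD)}$ sign vectors, which we can list. A sign vector determines the sorted sequence at every RX, with ties broken by index. By Lemma~\ref{lem:sort}, the resulting strategies cover $\Gamma$.
\end{IEEEproof}

\subsection{Solving the Subproblems}

Fix $o$ and $\bg$. Then $\bg\in\Gamma^o$ is a system of at most $K^2+K$ quadratic inequalities in the $\bm Z_k$, namely \eqref{eq:dec} and the power constraints. In Case I, Fact 1 solves it in time $K^{O(KD)}\Lambda^{O(1)}$. In Case II, we turn each inequality into an equation by a squared slack variable. Fact 2 then solves the system in time $K^{O(K^2)}\Lambda^{O(1)}$, which is the same bound. Running through the list of Prop.~\ref{prop:list} decides whether $\bg\in\Gamma$.

The value of \eqref{eq:opt} is at most $\norm{\bh_{KK}}^2/\sigma_K^2\le2^{O(\Lambda)}$. Bisection therefore reaches accuracy $2^{-P}$ after $O(\Lambda+P)$ such decisions.

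If $d=1$, we are in Case I and can treat $\gamma_K\ge0$ as one more variable. For each $o$, the constraints have degree at most three and define a compact set, so Fact 1 gives the exact maximum. Algebraic numbers can be compared in time polynomial in their descriptions, so we can select the best strategy. This proves Theorem~\ref{thm:main}b). Tab.~\ref{tab:method} summarizes the method.

\begin{table}[t]
\centering
\begin{tabular}{|rl|}
\hline
1:& \textbf{Input:} $\bh_{ki}$, $\sigma_i^2$, and $\gamma_1^\star,\dots,\gamma_{K-1}^\star$\\
2:& Compute the bases $\bm H_k$\\
3:& List the sign vectors of \eqref{eq:signs} and their strategies\\
4:& \textbf{for} each listed strategy\\
5:& \quad Maximize $\gamma_K$ subject to \eqref{eq:dec} and $\norm{\bm H_k\bm Z_k}\le1$\\
6:& \textbf{end}\\
7:& \textbf{Output:} the best $\gamma_K$, its strategy, and its beamformers\\
\hline
\end{tabular}
\caption{Exact method for single-stream beamforming}
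\label{tab:method}
\end{table}

\section{A Network That Solves a Permutation Equation}\label{sec:network}

In this section, we construct the networks used in both lower bounds. For large $K$, let
\begin{equation}\label{eq:size}
L=\Big\lfloor\frac{K-1}{17}\Big\rfloor,\quad n=\min\Big\{L,\Big\lceil\frac{dn_T}8\Big\rceil\Big\},\quad J=4n .
\end{equation}
Then $D/18\le n\le D$.

\subsection{Controlling Many Received Powers}

We first show that one TX can control $n$ received powers independently. A single lower bound on the power of its first antenna keeps all of them away from zero.

\begin{lemma}\label{lem:ports}
There are explicit vectors $\bff_1,\dots,\bff_n\in\mathbb Q^{n_T}$ with the following properties, where $y=\norm{\be_1^T\bW}^2$ and $\chi_j=\norm{\bff_j^T\bW}^2$.
\begin{enumerate}
\item[i)] Every feasible $\bW$ has $\chi_j\le2$. If also $y\ge1/4$, then $\chi_j\ge1/50$.
\item[ii)] Every vector $\bm\chi\in[\frac12,\frac12+\frac1{32n^2}]^n$ is attained by a feasible $\bW$ with $y\ge1/3$.
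\end{enumerate}
\end{lemma}
\begin{IEEEproof}
In each case below, $\norm{\bff_j-\be_1}\le\sqrt2/4$. This gives i), since $(1+\sqrt2/4)^2<2$ and $(1/2-\sqrt2/4)^2>1/50$. It remains to verify ii).

If $n_T=1$, then $n=1$ and we take $\bff_1=\be_1$.

If $n_T\ge2$ and $d\le4$, then $n\le n_T-1$. Take $\bff_j=\be_1+\be_{j+1}/4$. Let $\bW$ have one nonzero column, with entries $w_1=1/\sqrt2$ and $w_{j+1}=4(\sqrt{\chi_j}-1/\sqrt2)$ for $j\in[n]$, and zeros elsewhere. Since $0\le w_{j+1}\le1/(8n^2)$, it is feasible.

If $d\ge5$, split antennas $2,\dots,n_T$ into a set $\mathcal A$ of size $\lfloor(d-1)/2\rfloor\ge d/3$ and a set $\mathcal B$ of size at least $2n_T/5$. As $|\mathcal A||\mathcal B|\ge dn_T/8$, we can assign to each $j$ its own pair $(\mu,\nu)\in\mathcal A\times\mathcal B$. Take $\bff_j=\be_1+(\be_\mu+\be_\nu)/4$. Put $\omega_{\mu\nu}=32n(\chi_j-\frac12)\in[0,1/n]$ for these pairs and $\omega_{\mu\nu}=0$ for all others.

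Since $|\mathcal A|+2\le d$, there are orthonormal row vectors $\bm\varepsilon_0$, $\bm\varepsilon_*$, and $\bm\varepsilon_\mu$, $\mu\in\mathcal A$, in $\mathbb R^d$. With $\alpha^2=1/(4n)$, define the rows of $\bW$ by
\begin{align*}
\text{row }1&:\ (1/2-\alpha^2/8)^{1/2}\bm\varepsilon_0,\qquad \text{row }\mu:\ \alpha\bm\varepsilon_\mu,\\
\text{row }\nu&:\ \alpha\sum_\mu\omega_{\mu\nu}\bm\varepsilon_\mu+\alpha\Big(1-\sum_\mu\omega_{\mu\nu}^2\Big)^{1/2}\bm\varepsilon_* .
\end{align*}
Rows of $\mathcal A\cup\mathcal B$ that occur in no assigned pair are set to zero instead. Then $\norm{\bW}^2\le1/2+2n\alpha^2=1$ and $y\ge1/3$. Finally,
\[
\norm{\bff_j^T\bW}^2=\frac12-\frac{\alpha^2}8+\frac{2\alpha^2(1+\omega_{\mu\nu})}{16}=\chi_j .
\]
\end{IEEEproof}

\subsection{The Permutation Equation}

Fix an integer $M\ge2$, and let
\[
G=100Ln^2,\qquad\gamma=1/G,\qquad t_1=8G^2M .
\]
For $l<L$, let $t_{l+1}$ be the least multiple of $M$ that is at least $(1+\gamma)^2t_l+2M$. A \emph{ladder} is a sequence $s_l=t_l+v_l$, $l\in[L]$, with integer \emph{offsets} $0\le v_l<M$. Since $(1+\gamma)^2\le2$, every ladder satisfies
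\begin{equation}\label{eq:delta}
0\le s_{l+1}-(1+\gamma)^2s_l\le4M .
\end{equation}
In particular, it is strictly increasing. Both $t_{l+1}$ and $t_l+M$ are at most $(1+3\gamma)t_l$, so
\begin{equation}\label{eq:range}
t_1\le s_l\le(1+3\gamma)^Lt_1\le\Big(1+\frac1{16n^2}\Big)t_1 .
\end{equation}
Define $\beta_l=Gs_{l+1}-(G+1)s_l$ for $l<L$. Telescoping gives
\begin{equation}\label{eq:tele}
Gs_1+\sum_{i<l}(s_i+\beta_i)=Gs_l .
\end{equation}
Also, $G\beta_l=(G+1)s_l+G^2(s_{l+1}-(1+\gamma)^2s_l)$. By \eqref{eq:delta} and $4G^2M\le s_1/2$,
\begin{equation}\label{eq:beta}
(G+1)s_l\le G\beta_l\le(G+1)s_l+s_1/2 .
\end{equation}

An instance of the \emph{permutation equation} consists of $J$ ladders $(s_{jl})_{l\in[L]}$, integers $a_{kj}$, and an integer $b$. It asks for permutations $\pi=(\pi_1,\dots,\pi_J)$ of $[L]$ with
\begin{equation}\label{eq:perm}
\sum_{j\in[J]}\sum_{k\in[L]}a_{kj}\,s_{j,\pi_j(k)}=b .
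\end{equation}
Let $S=\sum_{j,l}s_{jl}$. Choose an integer $A\ge1$ with $A\ge|a_{kj}|$ for all $k,j$ and $AS\ge|b|$. Define the nonnegative integers
\begin{gather*}
c_{kj}^\pm=A\pm a_{kj},\qquad b^\pm=AS\pm b,\\
X^\pm(\pi)=\sum_{j,k}c^\pm_{kj}s_{j,\pi_j(k)} .
\end{gather*}
Then \eqref{eq:perm} holds if and only if $X^\pm(\pi)\le b^\pm$ for both signs.

\subsection{The Network}

The network has $4L$ \emph{data} links, $L-1$ \emph{marker} links, $J$ \emph{sorting} links, $2J$ \emph{adder} links, and two \emph{test} links. This makes $5L+12n+1\le K$ links. We add isolated links, each with unit noise and direct channel $\sqrt\gamma\,\be_1$, to reach exactly $K$.

The data TXs form four groups of $L$. For $j=(g-1)n+j'$ with $g\in[4]$ and $j'\in[n]$, let
\[
x_{kj}=2t_1\norm{\bff_{j'}^T\bW}^2,
\]
where $\bW$ is the beamformer of the $k$th data TX in group $g$. For any TX, $y\in[0,1]$ denotes the power of its first antenna. We write $y_l$ for marker $l$ and $y_j^\pm$ for adder $(j,\pm)$. Let $\beta_{jl}$ be the numbers $\beta_l$ of ladder $j$, and put
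\[
\kappa=\frac{\gamma}{16ALt_1},\qquad\Phi(X)=1+\frac\gamma4(J+\kappa X).
\]
Tab.~\ref{tab:net} lists all received powers. Each entry is realized by a channel $\sqrt q\,\be_1$ or $\sqrt q\,\bff_{j'}$ with rational $q\ge0$. All other channels are zero. Lemma~\ref{lem:ports}i) gives $x_{kj}\le4t_1$, so
\begin{equation}\label{eq:weak}
\kappa\sum_kc_{kj}^\pm x_{kj}\le\gamma/2
\end{equation}
for all feasible beamformers.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|l|}
\hline
RX & Noise & Desired & Interference\\ \hline
data & $1$ & $3\gamma y$ & none\\
marker $l$ & $1$ & $\gamma y_l$ & none\\
sorting $j$ & $\frac{Gs_{j1}}{1+\gamma}$ & $\frac{s_{j1}}{1+\gamma}y$ & $x_{kj}$, $k\in[L]$;\\
 & & & $\beta_{jl}y_l$, $l\in[L-1]$\\
adder $(j,\pm)$ & $1$ & $2\gamma y_j^\pm$ & $\kappa c^\pm_{kj}x_{kj}$, $k\in[L]$\\
test $\pm$ & $1$ & $\gamma\Phi(b^\pm)y$ & $\gamma y_j^\pm/2$, $j\in[J]$\\ \hline
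\end{tabular}
\caption{Received powers in the constructed network}
\label{tab:net}
\end{table}

Finally, choose a rational $\eta>0$ such that, with $\rho=1-\eta$,
\begin{equation}\label{eq:eta}
\eta\le\frac1{100LG},\qquad\rho^{2L+2}>\frac{\Phi(b^\pm)}{\Phi(b^\pm+1)} .
\end{equation}
Since $\rho^{2L+2}\ge1-(2L+2)\eta$, we can take $\eta$ of bit length polynomial in the size of the instance.

\begin{proposition}\label{prop:net}
If \eqref{eq:perm} has a solution, then $\gamma\bm1\in\Gamma$. Conversely, suppose that $\rho\gamma\bm1\in\Gamma^o$. Then sorting RX $j$ decodes all $L$ data signals that it receives. If $\pi_j(k)$ is the position of signal $k$ among them, counted from the last one decoded, then $\pi$ solves \eqref{eq:perm}.
\end{proposition}
\begin{IEEEproof}
Let $\pi$ solve \eqref{eq:perm}. By \eqref{eq:range} and Lemma~\ref{lem:ports}ii), the data TXs can set $x_{kj}=s_{j,\pi_j(k)}$ while meeting their own targets. The adders use $2y_j^\pm=1+\kappa\sum_kc_{kj}^\pm x_{kj}$, which is feasible by \eqref{eq:weak}. All other TXs use $y=1$.

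Sorting RX $j$ decodes the signals in the order of powers
\[
s_{jL},\ \beta_{j,L-1},\ s_{j,L-1},\ \dots,\ \beta_{j1},\ s_{j1},
\]
and then its own, which has SINR $\gamma$. Its own signal and the noise sum to $Gs_{j1}$. By \eqref{eq:tele}, the signal $s_{jl}$ therefore meets interference plus noise $Gs_{jl}$, and marker $l$ meets $(G+1)s_{jl}$. Both steps succeed, the second by \eqref{eq:beta}. All other RXs treat interference as noise. The adders attain SINR $\gamma$, and each test RX has interference plus noise $\Phi(X^\pm(\pi))\le\Phi(b^\pm)$. Hence $\gamma\bm1\in\Gamma$.

For the converse, fix beamformers that achieve $\rho\gamma\bm1$ under $o$. We proceed in three steps.

\emph{Step 1: The sorting RXs decode every signal they receive.} The data links need $y\ge\rho/3\ge1/4$. By Lemma~\ref{lem:ports}i), $x_{kj}\ge t_1/25$. The marker links need $y_l\ge\rho$, so $\beta_{jl}y_l\ge\rho t_1$ by \eqref{eq:beta}.

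Fix a sorting RX and drop the index $j$. Let $\sigma^2\le2Gt_1$ be its noise, and let $I$ be the interference left when it decodes its own message. Then $\gamma\sigma^2y\ge\rho\gamma(\sigma^2+I)$. This forces $y\ge\rho$ and
\[
I\le\sigma^2\eta/\rho<t_1/25 .
\]
So all data and marker signals have been cancelled. While they are being decoded, the desired signal and the noise contribute at least $\rho Gs_1$.

\emph{Step 2: The data powers dominate the ladder.} Number the data signals from the last decoded to the first, and call their powers $z_1,\dots,z_L$. By Step 1, each is at least $\rho\gamma\cdot\rho Gs_1=\rho^2s_1$. We show by induction that
\begin{equation}\label{eq:ind}
z_l\ge\rho^{2l}s_l .
\end{equation}
Assume \eqref{eq:ind} for the indices $1,\dots,l$, where $l<L$.

Suppose that some marker $i\le l$ is decoded before data signal $l+1$, and take the least such $i$. When it is decoded, markers $1,\dots,i-1$ and data signals $1,\dots,i$ and $l+1$ are still present. By \eqref{eq:tele}, the interference plus noise is at least $\rho^{2L}((G+1)s_i+s_1)$. Successful decoding requires
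\[
G\beta_i\ge\rho^{2L+1}\big((G+1)s_i+s_1\big).
\]
Together with \eqref{eq:beta} and $s_i\le2s_1$, this gives
\[
s_1/2\le(2L+1)\eta\,(2G+3)s_1,
\]
which contradicts \eqref{eq:eta}.

Hence markers $1,\dots,l$ are all present when data signal $l+1$ is decoded. By \eqref{eq:tele}, that signal meets interference plus noise at least $\rho^{2l}Gs_{l+1}$. So $z_{l+1}\ge\rho^{2l+1}s_{l+1}$, which completes the induction. In particular, $x_{kj}\ge\rho^{2L}s_{j,\pi_j(k)}$ for all $k,j$.

\emph{Step 3: The equation holds.} At an adder or test RX, the noise is one and each interfering power is at most $\gamma/2<\rho\gamma$. No interference can be decoded there. The adder targets and Step 2 give
\[
2y_j^\pm\ge\rho^{2L+1}\Big(1+\kappa\sum_kc^\pm_{kj}s_{j,\pi_j(k)}\Big).
\]
The test targets then give
\[
\Phi(b^\pm)\ge\rho\Big(1+\frac\gamma2\sum_jy_j^\pm\Big)\ge\rho^{2L+2}\Phi(X^\pm(\pi)).
\]
By \eqref{eq:eta}, $X^\pm(\pi)<b^\pm+1$. Since these are integers, $X^\pm(\pi)\le b^\pm$ for both signs, and \eqref{eq:perm} follows.
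\end{IEEEproof}

\subsection{The Number of Necessary Strategies}

\begin{proposition}\label{prop:count}
There is a channel with $(L!)^J$ PO points, no two of which are achieved by the same strategy.
\end{proposition}
\begin{IEEEproof}
Take any ladders. Let the $a_{kj}$ be distinct powers of $2t_1$, and let $A$ be the largest. By \eqref{eq:range}, the numbers $s_{j,\pi_j(k)}$ are digits of the left side of \eqref{eq:perm} in base $2t_1$. Thus each of the $(L!)^J$ tuples $\pi$ gives a different value $b\le AS$, for which it is the only solution.

The network depends on $b$ only through the direct gains of the two test links. No other RX hears these TXs. We may therefore fix both gains at one and use the targets $1/\Phi(b^\pm)$ for these links, with target $\gamma$ for all others. This gives one channel and one target vector for each $\pi$.

By Prop.~\ref{prop:net}, each vector is achievable, and any strategy that achieves it has the data orders $\pi$ at the sorting RXs. Each vector is PO because a marker link cannot exceed SINR $\gamma$.
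\end{IEEEproof}

By \eqref{eq:size}, $(L!)^J=K^{\Omega(KD)}$. Props.~\ref{prop:list} and~\ref{prop:count} prove Theorem~\ref{thm:main}a).

\section{Encoding Satisfiability}\label{sec:sat}

In this section, we reduce satisfiability to \eqref{eq:perm}. Let
\[
r=\lfloor\tfrac1{10}\log_2L\rfloor,\qquad U=nL,\qquad N=rU .
\]
By \eqref{eq:size}, $N=\Theta(KD\log K)$.

\begin{proposition}\label{prop:sat}
Let $L$ be large. From a 3-CNF formula with at most $N$ variables and $N$ clauses, one can generate at most $(L+1)^{3n\sqrt L}$ instances of \eqref{eq:perm}, each in time polynomial in $L$. The formula is satisfiable if and only if one of them has a solution.
\end{proposition}
\begin{IEEEproof}
We first express satisfiability as one congruence, and then remove the modulus.

\emph{Step 1: Blocks.} Pad the formula to exactly $N$ variables and $N$ clauses, each clause having three literal occurrences. Split the variables into $U$ blocks of $r$, indexed by $w=0,\dots,U-1$. Split the clauses in the same way.

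An assignment to variable block $w$ is an element $\xi_w$ of $\mathcal X=\{0,1\}^r$. For clause block $w$, an element $\zeta_w$ of
\[
\mathcal Y=\big(\{0,1\}^3\setminus\{000\}\big)^r
\]
claims a truth value for each literal occurrence, with at least one true literal per clause. The formula is satisfiable if and only if some choice of the $\xi_w$ and $\zeta_w$ makes all claims correct.

\emph{Step 2: One congruence.} Give each literal occurrence a type $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in[r]\times[r]\times[3]$. Here $\lambda_1$ is the position of its variable in its variable block, $\lambda_2$ is the position of its clause in its clause block, and $\lambda_3$ is its position in the clause. Let $N_\lambda$ be the number of occurrences of type $\lambda$, so that $\sum_\lambda N_\lambda=3N$.

Assign the first $3r^2$ primes to the types. Let $m_\lambda$ be the least power of the prime of $\lambda$ that exceeds $2^{N_\lambda}$, and put $M=\prod_\lambda m_\lambda$. For large $L$,
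\begin{equation}\label{eq:M}
2^{3N}<M\le2^{3N+O(r^2\log r)}\le2^{4N}.
\end{equation}

Read the actual values of the occurrences of type $\lambda$ as a binary number with $N_\lambda$ digits. Read their claimed values in the same way. Both numbers lie in $[0,m_\lambda)$, so these claims are all correct if and only if the numbers are congruent modulo $m_\lambda$. Each actual value is $\xi_w(\lambda_1)$ or $1-\xi_w(\lambda_1)$ for some $w$. The condition therefore has the form
\begin{equation}\label{eq:type}
\sum_w\big(a_{w\lambda}\xi_w(\lambda_1)+a'_{w\lambda}\zeta_w(\lambda_2,\lambda_3)\big)\equiv b_\lambda\pmod{m_\lambda},
\end{equation}
with integers $a_{w\lambda},a'_{w\lambda},b_\lambda$ computed from the formula.

By the Chinese remainder theorem, choose integers $a_w$, $a'_w$, $b$, $F(\xi)$, and $F'(\zeta)$ in $[0,M)$ such that, modulo every $m_\lambda$,
\begin{gather*}
a_w\equiv a_{w\lambda},\qquad a'_w\equiv a'_{w\lambda},\qquad b\equiv b_\lambda,\\
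F(\xi)\equiv\xi(\lambda_1),\qquad F'(\zeta)\equiv\zeta(\lambda_2,\lambda_3).
\end{gather*}
The congruences \eqref{eq:type} then hold for all $\lambda$ if and only if
\begin{equation}\label{eq:cong}
\sum_w\big(a_wF(\xi_w)+a'_wF'(\zeta_w)\big)\equiv b\pmod M .
\end{equation}
Note that $F$ and $F'$ do not depend on $w$. This allows different blocks to share a ladder.

\emph{Step 3: The instances.} Use the modulus $M$ in the definition of ladders, and put $H=32^r\le\sqrt L$. In each of the four groups, identify the $U$ pairs $(k,j)$ with $w=0,\dots,U-1$, in the same way for all groups. Choose the coefficients and the sets of allowed offsets as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Group & Coefficient of $w$ & Allowed offsets\\ \hline
1 & $a_w$ & $F(\mathcal X)$\\
2 & $a'_w$ & $F'(\mathcal Y)$\\
3 & $-MH^w$ & $\{0,\dots,H-1\}$\\
4 & $MH^w$ & $\{0\}$\\ \hline
\end{tabular}
\end{center}
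The right side is $b$. We generate one instance for every choice of a nondecreasing sequence of $L$ allowed offsets in each ladder. Each allowed set has at most $\sqrt L$ elements, and a sequence is determined by its multiplicities. There are thus at most $(L+1)^{3n\sqrt L}$ instances. All numbers have $O(N)$ bits.

\emph{Step 4: Equivalence.} Suppose that an instance has a solution, and reduce \eqref{eq:perm} modulo $M$. Groups 3 and 4 vanish, and each $s_{jl}$ reduces to its offset. We obtain \eqref{eq:cong} for some $\xi_w$ and $\zeta_w$, so the formula is satisfiable.

Conversely, suppose that \eqref{eq:cong} holds. In each ladder of group 1, take as offsets the sorted values $F(\xi_w)$ of the $L$ blocks that belong to it. Let $\pi_j$ give each block its own value. Do the same in group 2 with $F'(\zeta_w)$. These two groups contribute a total $T\equiv b\pmod M$ to \eqref{eq:perm}.

Write $T-b=MZ$. Since $T\ge0$ and $b<M$, the integer $Z$ is nonnegative. By \eqref{eq:range} and \eqref{eq:M}, for large $L$,
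\[
Z<4Ut_1=32UG^2M\le2^{5N}=H^U .
\]
Hence $Z=\sum_w\delta_wH^w$ with digits $0\le\delta_w<H$. In group 3, choose offsets and permutations so that $w$ gets offset $\delta_w$. Use the same permutations in group 4. If $w$ is placed at position $l$, its two terms sum to
\[
-MH^w(t_l+\delta_w)+MH^wt_l=-MH^w\delta_w .
\]
The left side of \eqref{eq:perm} is therefore $T-MZ=b$.
\end{IEEEproof}

\section{Computational Complexity}\label{sec:complexity}

We now prove Theorem~\ref{thm:main}c). Take a formula with at most $N_0$ variables and $N_0$ clauses, where $N_0$ is large. Choose the least sufficiently large $K$ for which the number $N$ of Sec.~\ref{sec:sat} is at least $N_0$. By minimality and $D(K)\le4D(K-1)$,
\[
KD\log_2K\le CN_0
\]
for an absolute constant $C$. Prop.~\ref{prop:sat} gives $2^{O(n\sqrt L\log L)}=2^{o(N_0)}$ instances of \eqref{eq:perm}. For each one, we build the network of Sec.~\ref{sec:network}.

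To make the channels rational, replace each factor $\sqrt q$ by a rational number whose square lies in $[(1-\eta/3)q,q]$. Polynomially many bits suffice. Every SINR changes by a factor between $1-\eta/3$ and its reciprocal. Since $(1-\eta/3)(1-2\eta/3)\ge\rho$, Prop.~\ref{prop:net} gives, for the rounded network,
\begin{align*}
\text{\eqref{eq:perm} solvable}&\ \Longrightarrow\ (1-\eta/3)\gamma\bm1\in\Gamma,\\
\text{\eqref{eq:perm} not solvable}&\ \Longrightarrow\ (1-2\eta/3)\gamma\bm1\notin\Gamma .
\end{align*}
One membership test distinguishes the two cases. So does solving \eqref{eq:opt} to accuracy $\eta\gamma/7$, with all input targets equal to $(1-2\eta/3)\gamma$. Both $\Lambda$ and the required $P$ are polynomial in $N_0$.

An algorithm as in Theorem~\ref{thm:main}c) would thus decide the formula in time $2^{cCN_0+o(N_0)}$. For $c<c_0/C$, this contradicts ETH and completes the proof.

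Tab.~\ref{tab:cost} shows the resulting orders. There are $K^{\Theta(K^2)}$ strategies in every row, so the method of Sec.~\ref{sec:method} has a smaller exponent than exhaustive enumeration whenever $dn_T=o(K)$. For $dn_T\ge K$, enumeration is optimal up to the constant in the exponent. The table also shows that allowing arbitrary covariances can raise the cost, although it makes each subproblem convex.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|}
\hline
Transmission & Antennas & Order\\ \hline
single-stream & $n_T$ fixed & $K^{\Theta(K)}$\\
single-stream & $n_T\le K$ & $K^{\Theta(Kn_T)}$\\
single-stream & $n_T\ge K$ & $K^{\Theta(K^2)}$\\
any covariance & $n_T\le\sqrt K$ & $K^{\Theta(Kn_T^2)}$\\
any covariance & $n_T\ge\sqrt K$ & $K^{\Theta(K^2)}$\\ \hline
\end{tabular}
\caption{Worst-case number of necessary strategies and, under ETH, running time up to polynomial factors}
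\label{tab:cost}
\end{table}

\section{Conclusion}\label{sec:conclusion}

We extended the computation of PO points with SIC from two users to $K$ users and from single-stream beamforming to any transmit rank. The worst-case number of necessary decoding strategies is $K^{\Theta(K\min\{K,dn_T\})}$. Under ETH, the optimal running time has the same order.

We have not optimized the constants in the exponents, and for $K=2$ the formulas of \cite{LKL} remain the practical choice. Our hard networks have a small common SINR and an exponentially small gap $\eta$. The lower bound on running time therefore concerns exact and high-precision computation. It does not exclude faster methods that approximate each rate to a fixed tolerance.

\end{document}
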